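\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm:main}{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ZH}{\zz[H]}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Veering triangulations with a vanishing taut polynomial]{An elementary construction of veering triangulations with a vanishing taut polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlak proved that for every $n\geq 8$ some veering triangulation with $n$ tetrahedra has taut polynomial zero. We give a short proof that works directly from the definitions and can be checked by hand. The triangulations are assembled from two solid tori and two further tetrahedra. The polynomial vanishes because the switch relations have a nonzero, finitely supported solution in the infinite cyclic cover.
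\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Veering triangulations originate in Agol's work on pseudo-Anosov mapping tori \cite{Agol}, and the first non-fibered examples are due to Hodgson-Rubinstein-Segerman-Tillmann \cite{HRST}. To every veering triangulation Landry-Minsky-Taylor attached its \emph{taut polynomial} \cite[Section 3]{LMT}. For Agol's triangulations this is the Teichm\"uller polynomial of a fibered face \cite[Theorem 7.1]{LMT}, which is never zero.

\subsection{The main result}
Outside of the fibered setting the taut polynomial can be zero, even for very large triangulations. We give a new proof of the following theorem of Parlak \cite{Parlak}.

\begin{thm:main}
Let $k\geq 0$ be an integer. Then some veering triangulation $\V_k$ with exactly $8+k$ tetrahedra has taut polynomial equal to zero.
\end{thm:main}

The proof in \cite{Parlak} starts from a census triangulation and enlarges it using Tsang's vertical surgery \cite[Section 4]{Tsang}. It then invokes a theorem that identifies the taut polynomial with a twisted Alexander polynomial. The latter is found by simplifying a group presentation with thirteen generators by computer, determining the twisting homomorphism, and evaluating a matrix of Fox derivatives.

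We need none of these steps. The polynomial vanishes as soon as the edges of the maximal free abelian cover carry a nonzero, finitely supported system of weights satisfying the switch relations. We build $\V_k$ from solid tori in which the weights on the lower boundary impose no condition on the weights on the upper boundary. A system of weights can therefore be cut off inside these solid tori. The one we use takes only the values $0$ and $\pm1$.

\subsection{Connection to earlier constructions}
Our pieces were obtained by taking apart the triangulation with eight tetrahedra in \cite[Section 3.1]{Parlak}. It is remarked there that this triangulation carries a twice-punctured torus whose guts are two solid tori. Each of our solid tori is a triangular prism with a layered solid torus \cite{JR} attached to one side. This is a standard ingredient in triangulations of Seifert fibered spaces; see for instance \cite{HS}. The idea of enlarging a veering triangulation along a M\"obius band comes from the veering Dehn surgery of Schleimer-Segerman \cite{SS}, and the surgery curve in \cite{Parlak} also bounds a M\"obius band. No results from these sources are used in the proof.

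\section{Veering triangulations and the taut polynomial}

Throughout, $M$ is a compact, connected, oriented 3-manifold whose interior has a finite ideal triangulation, and $H=H_1(M;\zz)/\text{torsion}$.

\subsection{Taut triangulations}
A \emph{taut tetrahedron} has two opposite edges marked as its \emph{top diagonal} and its \emph{bottom diagonal}. The other four edges form its \emph{equator}. A face is a \emph{top face} or a \emph{bottom face} according to the diagonal that it contains. An ideal triangulation by taut tetrahedra is \emph{taut} \cite{Lackenby} if top faces are glued to bottom faces, and each edge occurs exactly once as a top diagonal and exactly once as a bottom diagonal. If it has $n$ tetrahedra, it thus has $2n$ faces and $n$ edges.

We write $-e$ for the reverse of an oriented edge $e$. A \emph{cocycle} is a $\qq$-valued function $\xi$ on oriented edges, with $\xi(-e)=-\xi(e)$, whose sum around every face is zero.

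\begin{lemma}\label{lem:rank}
If a taut triangulation of $M$ has no nonzero cocycle, then $H\cong\zz$.
\end{lemma}
\begin{proof}
The 2-complex dual to the triangulation is a deformation retract of $M$. Its Euler characteristic is $n-2n+n=0$, and its rational 2-cycles are exactly the cocycles. Hence $b_2(M)=0$ and $b_1(M)=1$.
\end{proof}

\subsection{Veering triangulations}
The \emph{model tetrahedron}, seen from above, is the square with vertices $(\pm1,0)$, $(0,\pm1)$. Its top diagonal is vertical and its bottom diagonal is horizontal. Its sides of positive slope are red and its sides of negative slope are blue. The colors of the diagonals are not prescribed.

\begin{definition}[{\cite[Definition 1.3]{HRST}}]
A taut triangulation with edges colored red and blue is \emph{veering} if each of its tetrahedra admits an orientation-preserving isomorphism to the model tetrahedron.
\end{definition}

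This is the classical definition; \cite{Parlak} states it dually, in terms of a branched surface. The next lemma saves us from keeping track of orientations.

\begin{lemma}\label{lem:veering}
Form a connected complex from finitely many taut tetrahedra by pairing the top faces with the bottom faces, and color its edges red and blue. Suppose that
\begin{enumerate}
\item[(a)] the colors alternate along every equator,
\item[(b)] no face pairing sends the top diagonal of the tetrahedron below the face to the bottom diagonal of the tetrahedron above it,
\item[(c)] each edge occurs exactly once as a top diagonal and exactly once as a bottom diagonal.
\end{enumerate}
Then deleting the vertices gives a veering triangulation of an oriented 3-manifold.
\end{lemma}
\begin{proof}
By (a), we can orient each tetrahedron by identifying it with the model. Seen from above and read anticlockwise, the sides of a top face are then (diagonal, red, blue), and the sides of a bottom face are (diagonal, blue, red).

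By (b), each face has three distinct sides $u,v,r$, where $u$ is the top diagonal of the tetrahedron below and $v$ is the bottom diagonal of the tetrahedron above. By (a), both $u$ and $v$ differ in color from $r$. So the two tetrahedra induce the same anticlockwise order on the sides: $(u,v,r)$ if $r$ is blue, and $(v,u,r)$ if $r$ is red. As they also agree on the upward direction, their orientations are compatible. The complement of the vertices is therefore an oriented 3-manifold. The triangulation is taut by (c), and veering by the choice of orientations.
\end{proof}

\subsection{The taut polynomial}
Let $\V$ be a veering triangulation of $M$ with $n$ tetrahedra. Let $\V^{fab}$ be its lift to the maximal free abelian cover of $M$, which has deck group $H$. The free abelian groups on the faces and on the unoriented edges of $\V^{fab}$ are free $\ZH$-modules of ranks $2n$ and $n$. Define
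\[
D\colon \ZH^{2n}\to\ZH^{n},\qquad D(f)=e-e'-e'',
\]
where $e,e',e''$ are the sides of the face $f$, and $e$ is the bottom diagonal of the tetrahedron above $f$.

\begin{definition}[{\cite[Section 3]{LMT}}]
The \emph{taut polynomial} of $\V$ is
\[\Theta_\V=\gcd\{\,n\times n \text{ minors of } D\,\}.\]
\end{definition}

A \emph{weight system} is an integer-valued function $w$ on unoriented edges that satisfies the \emph{switch relation} $w(e)=w(e')+w(e'')$ at every bottom face of every tetrahedron. Negative weights are allowed.

\begin{lemma}\label{lem:weights}
If $\V^{fab}$ has a nonzero weight system with finite support, then $\Theta_\V=0$.
\end{lemma}
\begin{proof}
Extend the weight system $w$ additively to $\ZH^n$, and set
\[\varphi(v)=\sum_{h\in H}w(h^{-1}v)\,h .\]
The sum is finite, and $\varphi\colon\ZH^n\to\ZH$ is a nonzero $\ZH$-linear map. The switch relations give $\varphi\circ D=0$. Thus the $n$ rows of $D$ are linearly dependent over the integral domain $\ZH$, and every $n\times n$ minor is zero.
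\end{proof}

\section{Sequence of triangulations with a finitely supported weight system}

Fix $k\geq0$ and set $m=2k+1$. We build $\V_k$ from a \emph{block} $U_k$ with $3+k$ tetrahedra, a recolored copy of $U_0$, and a \emph{layer} $L$ with two tetrahedra.

The pieces meet along \emph{bands}. A band is an annulus made of two triangles, with a red and a blue \emph{loop} as its boundary edges, and a red and a blue \emph{cross edge} joining the loops. A two-triangle annulus has four symmetries, which interchange the loops and the cross edges independently. Hence there is exactly one color-preserving isomorphism between any two bands.

\subsection{The block}\label{sec:block}
The tetrahedra of $U_k$ are $A$, $B$, $C$, and $S_j$ for odd $j$ with $1\leq j\leq m-2$. Table~\ref{tab:block} labels their vertices by symbols $p_i$, $q_i$. We name and orient an edge according to the labels of its endpoints: for any $r$,
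\[
c_i=q_rp_{r+i},\qquad x_j=p_rp_{r+j}\ \ (j\text{ odd}),\qquad y=p_rp_{r+2},\qquad z=q_rq_{r+2}.
\]
In particular, $x_{-1}$ is $x_1$ reversed. The edges $c_2,c_m,y$ are red. The edges $c_0,c_{m+2},z$ and all $x_j$ are blue.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
tetrahedron & bottom diagonal & top diagonal & equator\\ \hline
$A=q_0p_0p_2p_m$ & $q_0p_2=c_2$ & $p_0p_m=x_m$ & $(c_0,y),\ (x_{m-2},c_m)$\\
$B=q_0q_2p_2p_{m+2}$ & $q_2p_2=c_0$ & $q_0p_{m+2}=c_{m+2}$ & $(z,c_2),\ (x_m,c_m)$\\
$C=q_0p_2p_mp_{m+2}$ & $p_2p_{m+2}=x_m$ & $q_0p_m=c_m$ & $(c_2,c_{m+2}),\ (y,x_{m-2})$\\
$S_j=p_0p_2p_jp_{j+2}$ & $p_2p_{j+2}=x_j$ & $p_0p_j=x_j$ & $(y,x_{j+2}),\ (y,x_{j-2})$\\ \hline
\end{tabular}
\medskip
\caption{The tetrahedra of $U_k$. Equators are listed in cyclic order. Each bracketed pair bounds a bottom face together with the bottom diagonal.}
\label{tab:block}
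\end{table}

In the face pairings below, each arrow goes from a top face to a bottom face and matches the vertices in the order written. The symbol $S_m$ stands for $A$ on the left of an arrow and for $C$ on the right.

\medskip\noindent
\emph{Step 1.} Form a prism with ends $q_0p_0p_m$ and $q_2p_2p_{m+2}$, and identify its ends:
\begin{gather*}
B(q_0p_2p_{m+2})\to C(q_0p_2p_{m+2}),\qquad C(q_0p_2p_m)\to A(q_0p_2p_m),\\
A(q_0p_0p_m)\to B(q_2p_2p_{m+2}).
\end{gather*}
\emph{Step 2.} For $j=m,m-2,\dots,3$ in turn (there are $k$ such values), attach $S_{j-2}$:
\[
S_j(p_0p_2p_j)\to S_{j-2}(p_0p_2p_j),\qquad S_{j-2}(p_0p_{j-2}p_j)\to S_j(p_2p_jp_{j+2}).
\]
\emph{Step 3.} Close up by a fold: $S_1(p_0p_1p_2)\to S_1(p_1p_2p_3)$.

\medskip
All pairings preserve the names and orientations of edges. Conversely, each name belongs to a single edge of $U_k$. Indeed, Step~1 leaves nine edges: $c_0$, $c_2$, $c_m$, $c_{m+2}$, $z$, $x_m$, $x_{m-2}$, and two copies of $y$, one with even and one with odd indices. Attaching $S_{j-2}$ adds only the edge $p_2p_{j-2}=x_{j-4}$. Step~3 then identifies the two copies of $y$, and identifies $x_{-1}$ with $-x_1$.

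Four faces remain unglued. They form two bands, both with loops $y$ and $z$:
\begin{itemize}
\item the \emph{lower band} consists of the bottom faces $A(q_0p_0p_2)$ and $B(q_0q_2p_2)$, and has cross edges $c_0,c_2$;
\item the \emph{upper band} consists of the top faces $C(q_0p_mp_{m+2})$ and $B(q_0q_2p_{m+2})$, and has cross edges $c_m,c_{m+2}$.
\end{itemize}
Each $c_i$ runs from the blue loop to the red loop. Part (1) of the following lemma is the reason why the taut polynomial will vanish: the parameter $s$ on the lower band is independent of the parameter $t$ on the upper band.

\begin{lemma}\label{lem:block}\hfill
\begin{enumerate}
\item For all $s,t\in\zz$ the following is a weight system on $U_k$:
\begin{gather*}
w(c_0)=w(c_2)=s,\qquad w(c_{m+2})=-w(c_m)=t,\\
w(y)=w(z)=0,\qquad w(x_j)=s+t\ \text{ for all } j.
\end{gather*}
\item Let $\xi$ be a cocycle on $U_k$ and set $g=\xi(x_1)$. Then
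\[
\xi(y)=\xi(z)=2g,\qquad \xi(x_j)=jg,\qquad \xi(c_i)=\xi(c_0)+ig.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The switch relations, read from Table~\ref{tab:block}, are
\begin{align*}
A,\ B&:& s&=s+0, & s&=(s+t)-t,\\
C&:& s+t&=s+t, & s+t&=0+(s+t),\\
S_j&:& s+t&=0+(s+t), & s+t&=0+(s+t).
\end{align*}

(2) The face $p_0p_1p_2$ gives $\xi(y)=2g$. For $j\geq3$ the face $p_0p_2p_j$ gives $\xi(x_j)=2g+\xi(x_{j-2})$, so $\xi(x_j)=jg$. The faces $q_0p_0p_2$, $q_0p_0p_m$, $q_0p_mp_{m+2}$, $q_0q_2p_2$ now give the stated values on $c_2$, $c_m$, $c_{m+2}$, $z$, respectively.
\end{proof}

Let $U_0'$ be a copy of $U_0$ with red and blue interchanged. We mark its edges with primes. Since Lemma~\ref{lem:block} does not involve colors, it holds for $U_0'$ with $m=1$.

\subsection{The layer and the triangulation}\label{sec:layer}
Puncture the torus $\mathbb{R}^2/(2\zz)^2$ at $(0,0)$ and $(1,1)$. Let $e_1,e_2,e_3,e_4$ be the segments from the origin to $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$, respectively. They cut the torus into two squares, centered at $(1,0)$ and $(0,1)$. The layer $L$ consists of a translate of the model tetrahedron over each square. Thus $e_1,e_3$ are red and $e_2,e_4$ are blue. We color both diagonals over the first square red, and both diagonals over the second square blue.

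\begin{figure}[ht]
\begin{tikzpicture}[scale=1.45]
\foreach \sh in {0,3.4}{
\begin{scope}[shift={(\sh,0)}]
\draw[gray,dotted] (-1,-1) rectangle (1,1);
\draw[red,thick] (-1,-1)--(1,1);
\draw[blue,thick,dashed] (-1,1)--(1,-1);
\node at (0.42,0.66) {$e_1$};
\node at (-0.42,0.66) {$e_2$};
\node at (-0.42,-0.68) {$e_3$};
\node at (0.42,-0.68) {$e_4$};
\end{scope}}
\draw[blue,thick,dashed] (0,-1)--(0,1);
\draw[red,thick] (-1,-1)--(-1,1) (1,-1)--(1,1);
\node at (0.62,0) {$R_{14}$};
\node at (-0.62,0) {$R_{23}$};
\draw[red,thick] (2.4,0)--(4.4,0);
\draw[blue,thick,dashed] (2.4,1)--(4.4,1) (2.4,-1)--(4.4,-1);
\node at (4.75,0.5) {$R_{12}$};
\node at (4.75,-0.5) {$R_{34}$};
\foreach \sh in {0,3.4}{
\foreach \px/\py in {0/0,1/1,-1/1,-1/-1,1/-1}{
\draw[fill=white] (\sh+\px,\py) circle (0.05);}}
\end{tikzpicture}
\caption{The top faces (left) and the bottom faces (right) of $L$, over the fundamental domain $[-1,1]^2$. Red edges are solid and blue edges are dashed.}
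\label{fig:layer}
\end{figure}

The top faces of $L$ form two bands $R_{14},R_{23}$, and the bottom faces form two bands $R_{12},R_{34}$, where $R_{ij}$ has cross edges $e_i,e_j$; see Figure~\ref{fig:layer}. The cross edges run from the blue loop to the red loop in the top bands, and from red to blue in the bottom bands.

We define $\V_k$ by gluing, with colors preserved,
\begin{itemize}
\item the lower band of $U_k$ to $R_{14}$ and its upper band to $R_{12}$,
\item the lower band of $U_0'$ to $R_{23}$ and its upper band to $R_{34}$.
\end{itemize}
Comparing colors and directions, the oriented cross edges are identified as follows:
\begin{equation}\label{eqn:cross}
\begin{aligned}
(c_0,\,c_2,\,c_m,\,c_{m+2})&=(e_4,\,e_1,\,-e_1,\,-e_2),\\
(c_0',\,c_2',\,c_1',\,c_3')&=(-e_3,\,-e_2,\,e_4,\,e_3).
\end{aligned}
\end{equation}
The two tetrahedra of $L$ share the edges $e_i$. These identifications already follow from the face pairings, since each cross edge of a block lies in both triangles of its band.

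\begin{lemma}\label{lem:Vk}
The complex $\V_k$ is a veering triangulation with $8+k$ tetrahedra.
\end{lemma}
\begin{proof}
The complex is connected and has $(3+k)+3+2$ tetrahedra. We check the hypotheses of Lemma~\ref{lem:veering}.

(a) This holds in $L$ by construction, and in the blocks by Table~\ref{tab:block}.

(b) For each pairing in Steps 1 and 2 the two diagonals in question have different names. In Step 3 the top diagonal $p_0p_1$ goes to $p_1p_2$, while the bottom diagonal is $p_2p_3$. In a face of a band, the diagonal coming from $L$ is a loop and the diagonal coming from the block is a cross edge.

(c) By Table~\ref{tab:block}, each of $x_1,x_3,\dots,x_m$ and $x_1'$ occurs once as a top diagonal and once as a bottom diagonal. Within a block, a lower cross edge occurs once as a bottom diagonal and never as a top diagonal, and the reverse holds for an upper cross edge. By \eqref{eqn:cross}, each $e_i$ is identified with one cross edge of each kind. Finally, the loops are not diagonals in the blocks, and they give two edges of $\V_k$. One consists of $y$, $z'$ and the red top and bottom diagonals of $L$. The other consists of $z$, $y'$ and the blue top and bottom diagonals of $L$.
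\end{proof}

\subsection{The maximal free abelian cover}
Let $M_k$ be the manifold triangulated by $\V_k$, and let $H_k=H_1(M_k;\zz)/\text{torsion}$.

\begin{lemma}\label{lem:Hk}
The group $H_k$ is infinite cyclic.
\end{lemma}
\begin{proof}
Let $\xi$ be a cocycle on $\V_k$. Set $\xi_i=\xi(e_i)$, $g=\xi(x_1)$ and $g'=\xi(x_1')$. Lemma~\ref{lem:block}(2) and \eqref{eqn:cross} give
\begin{gather*}
\xi_1=\xi_4+2g,\qquad -\xi_1=\xi_4+mg,\\
-\xi_2=-\xi_3+2g',\qquad \xi_4=-\xi_3+g',\qquad \xi_3=-\xi_3+3g'.
\end{gather*}
The first line yields $2\xi_4=-(m+2)g$, and the second yields $2\xi_4=-g'$. Summing $\xi$ around an equator in $L$, we get $0=\xi_1-\xi_2+\xi_3-\xi_4=2g+2g'$. Therefore $(m+3)g=0$. It follows that $g=g'=0$, and then that all $\xi_i$ are zero. Every edge of $\V_k$ lies in a block, so $\xi=0$ by Lemma~\ref{lem:block}(2). Now apply Lemma~\ref{lem:rank}.
\end{proof}

Take a copy $L^\nu$ of the layer for every $\nu\in\zz$. Join the top bands of $L^\nu$ to the bottom bands of $L^{\nu+1}$ by a copy of $U_k$ and a copy of $U_0'$, following the rule in Section~\ref{sec:layer}. The resulting stack is connected. Its edges are the four edges $e_i^\nu$ of each layer, two loops between each pair of consecutive layers, and the $x$-edges of the blocks. The shift $\nu\mapsto\nu+1$ generates a free action of $\zz$ on tetrahedra, faces and edges, with quotient $\V_k$. By Lemma~\ref{lem:Hk}, $M_k$ has only one connected infinite cyclic cover, so this stack is $\V_k^{fab}$.

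\subsection{The taut polynomial of $\V_k$}

\begin{proposition}\label{prop:vanishes}
We have $\Theta_{\V_k}=0$ for all $k\geq 0$.
\end{proposition}
\begin{proof}
On the layer $L^0$ of $\V_k^{fab}$ set
\[
w(e_1^0)=w(e_4^0)=1,\qquad w(e_2^0)=w(e_3^0)=-1.
\]
Give weight zero to all loops, and to all $e_i^\nu$ with $\nu\neq0$. In every layer, the two cross edges of a top band now have equal weights, and the two cross edges of a bottom band have opposite weights.

The second property is exactly the switch relation at the bottom faces of the layers, whose bottom diagonals are loops. The two properties together say that the weights on the boundary of each block are as in Lemma~\ref{lem:block}(1), for some $s$ and $t$. Give the $x$-edges of that block weight $s+t$. Then the switch relations hold at the bottom faces of all its tetrahedra.

Thus $w$ is a nonzero weight system on $\V_k^{fab}$. Its support is finite, because $s=t=0$ in every block except the four adjacent to $L^0$. Lemma~\ref{lem:weights} gives $\Theta_{\V_k}=0$.
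\end{proof}

Lemma~\ref{lem:Vk} and Proposition~\ref{prop:vanishes} together establish the theorem.

\begin{thm:main}
Let $k\geq 0$ be an integer. Then some veering triangulation $\V_k$ with exactly $8+k$ tetrahedra has taut polynomial equal to zero. \qed
\end{thm:main}

\begin{remark}
For $k=0$ the pieces $U_0'$, $L$, $U_0$ correspond to the tetrahedra numbered $0$--$2$, $3$--$4$, $5$--$7$ in \cite[Section 3.1]{Parlak}. Up to a unit, our weight system becomes the row vector
\[(0,\ 1,\ 1+a,\ 1,\ -1,\ 0,\ -1,\ a-1),\]
which annihilates the matrix $D_0$ printed there. We expect that for $k>0$ our triangulations also agree with Parlak's, but we neither prove nor need this.
\end{remark}

\begin{remark}
One can replace $U_0'$ by a recolored copy of $U_l$, for any $l\geq0$. The only change is in Lemma~\ref{lem:Hk}, where $(m+3)g=0$ becomes $(2k-2l+4)g=0$. For every $l\neq k+2$ this gives a veering triangulation with $8+k+l$ tetrahedra and taut polynomial zero.
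\end{remark}

\subsection{Further questions}
The converse of Lemma~\ref{lem:weights} also holds, since the coefficients of a linear dependence among the rows of $D$ form a finitely supported weight system. In our examples these coefficients are as small as possible.

\begin{question}
Suppose that $\Theta_\V=0$. Must $\V^{fab}$ have a nonzero, finitely supported weight system with values in $\{-1,0,1\}$?
\end{question}

\end{document}
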